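\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\del}{\partial}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\llog}[1]{\langle\log #1\rangle}
\newcommand{\mlog}[1]{\langle-\log #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{remarks*}{Remarks}

\begin{document}
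\title[Poisson manifolds of arbitrary rank]{Deformations of holomorphic\\ Poisson manifolds of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Ran's unobstructedness theorem from generically symplectic Poisson manifolds to Poisson manifolds of any rank and any dimension. The Pfaffian divisor is replaced by an invariant anticanonical divisor, with normal crossings on a suitable model, and P-normality is replaced by a nonresonance condition. The main new tool is a vanishing theorem for Poisson line bundles, proved by reduction modulo $p$.
\end{abstract}
\maketitle

Let $X$ be a connected compact K\"ahler manifold of dimension $n$, and let $D$ be a reduced, possibly empty divisor with local normal crossings. We write
\[T^q=\textstyle\bigwedge^qT_X,\qquad \TT=T_X\mlog D,\qquad \TT^q=\bigwedge^q\TT .\]

\begin{defn}
$(X,D,\Pi)$ is a \emph{Calabi--Yau triple} if $D\in|-K_X|$ and $\Pi\in H^0(\TT^2)$ is a Poisson structure.
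\end{defn}

A pseudo-symplectic (that is, generically symplectic) manifold whose Pfaffian divisor has normal crossings is an example. In general $n$ may be odd, $\Pi$ may have any rank, and $D$ need not be a degeneracy locus. We study the space $\Def(X,\Pi)$ of all Poisson deformations. These are not required to preserve $D$ or the rank.

A \emph{stratum} of codimension $r$ is the normalization $Y$ of an irreducible component of the $r$-fold locus of $D$. For $r=1,2$ we speak of \emph{components} and \emph{double strata}. A stratum carries a normal crossing boundary $B_Y$ and a log Poisson structure $\Pi_Y$, and $\det N_Y$ carries a flat Poisson connection (\S\ref{bundles}). Its flat sections are called \emph{Casimir sections}. If $\Pi_Y$ is nondegenerate as a log bivector, this is an ordinary flat log connection, and we denote by $\mathbb L_Y$ its local system on $Y\setminus B_Y$.

For a log 1-form $\theta$ put $X_\theta=\Pi^\#\theta$. If $D$ has local equation $x_1\cdots x_r$, put $e_j=x_j\del_{x_j}$. The branch $x_1=0$ is \emph{transverse} at a point if $e_1\equiv X_\theta \bmod x_1\TT$ for some germ $\theta$ at that point.

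\begin{defn}\label{nonres}
A component $Y$ is \emph{nonresonant} if one of the following holds.\par
(a) $Y$ is transverse outside an analytic subset of codimension $\geq2$ in $Y$.\par
(b) $Y$ is projective, and at some point where $D$ has branches $x_1,\dots,x_r$, the first belonging to $Y$, there are a germ $\theta$ and constants $h_j$ with
\[X_\theta\equiv h_1e_1+\dots+h_re_r \bmod (x_1,\dots,x_r)\TT,\qquad h_1\notin \Q h_2+\dots+\Q h_r.\]
\par
(c) $Y$ is projective, $\Pi_Y$ is nondegenerate, and $\mathbb L_Y$ has infinite monodromy.\par
(d) $\Pi_Y$ is nondegenerate, $H^1(Y\setminus B_Y,\mathbb L_Y)=0$, and no residue of the connection on $N_Y$ is a positive integer.\par
The triple is \emph{nonresonant} if all components are, and no double stratum has a nonzero Casimir section.
\end{defn}

To allow worse singularities of the divisor, we pass to a model.

\begin{defn}\label{weak}
A compact Poisson manifold $(X,\Pi)$ is \emph{weakly nonresonant} if there are a Calabi--Yau triple $(X',D',\Pi')$ and a bimeromorphic Poisson morphism $\pi:X'\to X$, with exceptional divisor $E\subset D'$, such that:\par
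(1) the components of $E$ are transverse everywhere;\par
(2) the other components of $D'$ are nonresonant, and no double stratum outside $E$ has a nonzero Casimir section with poles allowed along $E$;\par
(3) outside an analytic subset of codimension $\geq3$ in $X$, the set $\pi(E)$ is locally $\{x_1=x_2=0\}$, in coordinates for which $x_1\del_{x_1}+x_2\del_{x_2}\in\Pi^\#(\Omega^1_X)$.
\end{defn}

Here ``outside $E$'' means not contained in $E$. A nonresonant triple is the case $\pi=\mathrm{id}$.

Ran \cite{ran} proved that compact K\"ahler weakly P-normal Poisson manifolds are unobstructed. These are pseudo-symplectic, and they are weakly nonresonant (\S\ref{pseudo}). For normal crossing Pfaffians his hypothesis was relaxed in \cite{ran2,ran3}. Matviichuk, Pym and Schedler \cite{mps} described the whole deformation space in that case, and our condition on double strata corresponds to the absence of their smoothable strata. All these results, as well as the holonomic theory of \cite{ps}, require generic nondegeneracy. For degenerate structures, Hong \cite{hong} studies the Poisson cohomology of toric manifolds, and Lu and Matviichuk \cite{lm} treat torus-invariant deformations of log-canonical brackets on $\C^n$. The following theorem needs neither nondegeneracy nor a torus action.

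We write $\Def_\lt(X,D)$ for the locally trivial deformations of a pair, and $\Def(X,D,\Pi)$ for such deformations equipped with a log Poisson structure extending $\Pi$.

\begin{thm}\label{main}
Let $(X,\Pi)$ be a weakly nonresonant Poisson manifold of any dimension $n$ and any rank, with model $(X',D',\Pi')$. Then\par
(i) $\Def(X,\Pi)$ is smooth.\par
(ii) Blowing down gives a smooth morphism $\Def(X',D',\Pi')\to\Def(X,\Pi)$. In particular, every Poisson deformation lifts to the model, with $D'$ deforming locally trivially.\par
(iii) The morphism $\Def(X',D',\Pi')\to\Def_\lt(X',D')$ is smooth.\par
(iv) If every component of $D'$ satisfies (a), (b) or (c), the morphism in (ii) is bijective on tangent spaces, and
\[\dim\Def(X,\Pi)=h^1(\Omega^{n-1}_{X'}\llog{D'})+h^0(\Omega^{n-2}_{X'}\llog{D'}).\]
If moreover $\pi=\mathrm{id}$, that morphism is an isomorphism.
\end{thm}

Thus, for a nonresonant triple, $\Pi$ extends to an infinitesimal deformation of $X$ exactly when $D$ has a locally trivial extension. In odd dimension and maximal rank there is a criterion in terms of residues alone.

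\begin{cor}\label{odd}
Let $(X,D,\Pi)$ be a projective Calabi--Yau triple of dimension $2m+1$, with $\Pi^m\neq0$ and $D=\sum D_i$ simple normal crossing. Let $\Phi$ be a log volume form, and let $\lambda_i$ be the residue along $D_i$ of the 1-form $\alpha=\langle\Pi^m,\Phi\rangle$. Suppose that\par
(i) $\lambda_i\neq\lambda_j$ whenever $i\neq j$ and $D_i$ meets $D_j$;\par
(ii) each $D_i$ with $\lambda_i\neq0$ meets some $D_j$ with $\lambda_j/\lambda_i\notin\Q$.\par
\noindent Then $\Def(X,\Pi)\simeq\Def(X,D,\Pi)$, and this space is smooth.
\end{cor}

This is a Poisson counterpart of Calvo-Andrade's stability theorem for logarithmic foliations \cite{ca}. It assumes no positivity of the $D_i$.

Two natural strengthenings of the Theorem are false (\S\ref{obstructions}). The condition on components is automatic in the pseudo-symplectic case, but in general it cannot be omitted, even if $D$ is smooth and the rank is maximal. Nor is it enough to impose conditions in codimension $\leq2$ on $X$: without condition (1) of Definition \ref{weak} there are obstructed examples of every positive corank.

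The proof follows the plan of \cite{ran}. We show by Hodge theory that log deformations are unobstructed, compare them with ordinary ones, and blow down. The first step rests on the known unobstructedness of log Calabi--Yau pairs \cite{iacono,kkp,ran}, and the comparison uses a filtration from \cite{mps}. The new difficulty is that a component of $D$ may be invariant under the symplectic foliation. Its contribution to the deformation complex is then not locally acyclic, and has to be shown to vanish globally. This is Proposition \ref{vanishing}. Its proof combines semistability with $p$-th powers of vector fields, an idea due to Miyaoka \cite{miyaoka} (see also \cite{lpt}), and uses Katz's argument for the rationality of exponents \cite{katz}. Mendson and Pereira \cite{mp} have applied reduction modulo $p$ to Calvo-Andrade's theorem.

\section{Basics and examples}

\subsection{Deformations}\label{defs}
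Deformation spaces are understood as functors on local Artin $\C$-algebras. We place $T^q$ in degree $q$, with differential $[\Pi,\cdot]$. The Schouten algebra $T^{\geq1}$ controls $\Def(X,\Pi)$, with tangent space $\HH^2(T^{\geq1})$ and obstructions in $\HH^3(T^{\geq1})$; see \cite[Appendix]{gk}. Likewise $\TT^{\geq1}$ controls $\Def(X,D,\Pi)$. We use two standard facts \cite{manetti}.
\begin{itemize}
\item If a morphism of deformation functors has smooth source and is surjective on tangent spaces, then it is smooth, and so is its target.
\item If $\TT^{\geq1}\to T^{\geq1}$ is bijective on $\HH^1$ and $\HH^2$ and injective on $\HH^3$, it induces an isomorphism of functors.
\end{itemize}

\subsection{Poisson line bundles}\label{bundles}
Let $\Pi$ be a log Poisson structure on a normal crossing pair $(Y,B)$. Then $\Omega^1_Y\llog B$ is a Lie algebroid, with anchor $\theta\mapsto X_\theta$ and bracket
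\begin{equation}\label{koszul}
[\theta,\beta]=L_{X_\theta}\beta-i_{X_\beta}d\theta .
\end{equation}
A \emph{Poisson bundle} is a vector bundle $L$ with a flat connection $\theta\mapsto\nabla_\theta$ for this algebroid. Its de Rham complex is
\[C^\bullet(L)=\TT_Y^\bullet\otimes L .\]
Up to sign, $C^\bullet(\OO)$ is the log Schouten complex. The group $\HH^0(C^\bullet(L))$ consists of the flat sections, and $\HH^1(C^\bullet(L))$ classifies extensions $0\to L\to M\to\OO\to0$ of Poisson bundles. If $G$ is a divisor supported on $B$, then $\OO(G)$ is a Poisson line bundle, with $\nabla_\theta=X_\theta$.

For a line bundle $L$, let
\[0\to\OO\to\cA_L\to\TT_Y\to0\]
be the sheaf of first order operators on $L$ with logarithmic symbol. A Poisson connection is an $\OO$-linear, bracket-preserving lift $\nabla:\Omega^1_Y\llog B\to\cA_L$ of the anchor.

Now let $Y=\{x_i=0,\ i\in I\}$ be, locally, a stratum of a triple $(X,D,\Pi)$. Then $\TT_Y$ is the quotient of $\TT|_Y$ by the $e_i$, $i\in I$, and $\Pi_Y$ is the image of $\Pi$. Dually, $\Omega^1_Y\llog{B_Y}$ is the subalgebroid of $\Omega^1_X\llog D|_Y$ annihilating these $e_i$. It acts on the generator $\del_I=\bigwedge_{i\in I}\del_{x_i}$ of $\det N_Y$ as it does on $1/\prod_{i\in I}x_i$:
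\begin{equation}\label{normal}
\nabla_\theta\del_I=-\sum_{i\in I}\frac{X_\theta(x_i)}{x_i}\Big|_Y\,\del_I .
\end{equation}
This is the connection used in Definition \ref{nonres}. By adjunction, $(Y,B_Y,\Pi_Y)$ is a Calabi--Yau triple if $Y$ is a component, or if $D$ has simple normal crossings.

\subsection{Semistability}\label{ss}
Let $(Y,B)$ be a projective simple normal crossing pair with $K_Y+B\sim0$. Degrees and slope semistability refer to a fixed ample class. By \cite[Theorem 1.3]{cp}, every quotient of $\Omega^1_Y\llog B$ has nonnegative degree. Hence $\Omega^1_Y\llog B$ and $\TT_Y$ are semistable of degree $0$. So are their extensions with trivial bundles, such as $\cA_L$. We shall often use the following observation.
\begin{equation}\tag{S}\label{sat}
\parbox{0.85\textwidth}{A degree $0$ subsheaf of a semistable bundle of degree $0$ is saturated outside codimension $2$. This applies to the image of any map between two such bundles.}
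\end{equation}
Indeed, otherwise the saturation would have positive degree.

\subsection{Pseudo-symplectic manifolds}\label{pseudo}
Let $(X,\Pi)$ be compact K\"ahler and weakly P-normal. Take for $X'$ its P-normal resolution \cite[\S2.5]{ran}, and for $D'$ the Pfaffian divisor of the lifted structure, which contains $E$. On $X'$ the map $\Pi'^\#:\Omega^1\llog{D'}\to\TT$ is an isomorphism, so every component is transverse everywhere.

At a double point, a P-normal structure has the normal form \cite[\S2.4]{ran}
\[x_1\del_{x_1}\wedge\del_{y_1}+x_2\del_{x_2}\wedge\del_{y_2}+\sum_{i>2}\del_{x_i}\wedge\del_{y_i}.\]
By \eqref{normal}, $\nabla_{dy_1}=\pm1$ on the determinant of the normal bundle of the double locus. So the double strata of $X'$ have no nonzero Casimir sections, even locally. The same normal form holds on $X$ at a general point of each codimension $2$ component of $\pi(E)$, and there $x_1\del_{x_1}+x_2\del_{x_2}=\pm X_{d(y_1+y_2)}$. Thus $(X,\Pi)$ is weakly nonresonant.

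\subsection{Odd dimension}\label{oddsec}
We check that the triples of Corollary \ref{odd} are nonresonant, with all components of type (b). The Corollary then follows from the Theorem.

Where the log form $\alpha$ does not vanish, $\Pi^\#$ has kernel $\OO\alpha$ and image $\ker\alpha$. By \eqref{sat}, $\alpha$ does not vanish along any divisor. So if $\lambda_i=0$, then $D_i$ is transverse at a general point, which is (b) with $r=1$.

Along a component $Y$ of $D_i\cap D_j$ the form $\alpha$ has no zeros, because $\lambda_i\neq\lambda_j$. Hence locally $X_\theta|_Y=\lambda_je_i-\lambda_ie_j$ for some $\theta$. If $\lambda_i\neq0$ and $\lambda_j/\lambda_i\notin\Q$, this gives (b) for $D_i$.

Finally, $\theta(X_\theta)=0$ shows that $(\theta(e_i),\theta(e_j))$ is proportional to $(\lambda_i,\lambda_j)$ on $Y$. Subtracting a multiple of $\alpha$, we may assume that $\theta$ is a log form on $Y$. By \eqref{normal}, $\nabla_\theta$ is multiplication by $\lambda_i-\lambda_j\neq0$ on $\det N_Y$. So $Y$ has no nonzero Casimir section, even locally.

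For $n=3$, every log 1-form $\alpha$ comes from a log Poisson structure (see Step 1 below). For instance, the Corollary applies to a smooth quadric and two general planes in $\PP^3$, with very general residues. Two general quadrics $q_1,q_2$ with $\alpha=d\log(q_1/q_2)$ give Sklyanin's structure, whose components are of type (d). Indeed, on $q_1=0$ the section $q_2/q_1$ is flat, the residue is $-1$, and the complement of the boundary has $b_1=0$.

\subsection{Toric manifolds and products}\label{products}
Let $X$ be a projective toric manifold of dimension $n\geq3$ with its toric boundary. Let $\Pi$ be very general among the invariant Poisson structures of a given positive rank. At each fixed point, $X_{d\log x_i}=\sum_j\Lambda_{ij}e_j$, and the off-diagonal entries in each row of $\Lambda$ are linearly independent over $\Q$. Taking $\theta=d\log x_2$ gives (b) for $x_1=0$. On $x_1=x_2=0$, the operator $\nabla_{d\log x_3}$ multiplies each monomial section of $\det N$ by a nonzero constant. Every stratum contains a fixed point, so the triple is nonresonant. Thus all positive ranks occur in all dimensions $n\geq3$.

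A product of projective nonresonant triples with components of types (a), (b) is again such a triple. Conditions (a), (b) are clearly inherited. A Casimir section on a double stratum vanishes by restriction to the slices of a factor, using Corollary \ref{components} when the stratum is a product of two components.

\section{The log complexes}

\subsection{A filtration}
For a triple $(X,D,\Pi)$, let $W_k\subset T^\bullet$ be spanned by products of log polyvectors with at most $k$ ordinary vector fields. Thus $W_0=\TT^\bullet$ and $W_n=T^\bullet$. The following description is taken from \cite{mps}. We include the proof to show that the rank plays no role.

\begin{lem}\label{graded}
The $W_k$ are subcomplexes, and
\[W_k/W_{k-1}\simeq\bigoplus_{\operatorname{codim}Y=k}C^\bullet(\det N_Y)[-k],\]
where we omit direct images under the finite maps $Y\to X$.
\end{lem}
\begin{proof}
Work in coordinates, and let $J$ be a set of branches of $D$. Consider a basis polyvector which is the product of $\del_J$ with coordinate fields in directions other than $x_1,\dots,x_r$. Its coefficients in $W_k$ form the ideal generated by the monomials $x_{J\setminus I}$ with $I\subset J$, $|I|\leq k$. The $k$-th successive quotient of these ideals is $\bigoplus_{|I|=k}x_{J\setminus I}\OO/(x_i:i\in I)$. This gives the isomorphism of sheaves, under which $\xi\otimes\del_I$ corresponds to $\pm\del_I\wedge\xi$.

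Write $\del_I=x_I^{-1}\bigwedge_{i\in I}e_i$. The coefficients of $\Pi$ in the commuting log frame are holomorphic, so $[\Pi,e_i]\in x_i\TT^2$. Therefore the terms of $[\Pi,\del_I\wedge\xi]$ in which some $e_i$ is differentiated lie in $W_{k-1}$. The remaining terms lie in $W_k$ and give the differential associated with \eqref{normal}.
\end{proof}

\subsection{Local acyclicity}
The next lemma is a form of the Cartan homotopy argument familiar from \cite{ps,mps}.

\begin{lem}\label{acyclic}
Let $L$ be a Poisson line bundle on a germ $(Y,B,\Pi)$. Let $S$ be the intersection of $s\geq0$ branches of $B$, with ideal $I=(x_1,\dots,x_s)$. Suppose that $X_\theta\equiv\sum_{j=1}^s h_je_j \bmod I\TT_Y$ with constant $h_j$, and that $\nabla_\theta$ acts on $L|_S$ by a nonzero constant. Then $C^\bullet(L)|_S=C^\bullet(L)/IC^\bullet(L)$ is exact.
\end{lem}
\begin{proof}
Log vector fields preserve $I$, so the quotient is a complex. Lie derivatives along $e_j$, or along sections of $I\TT_Y$, vanish modulo $I$ on log tensors. By \eqref{koszul},
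\[[\theta,\beta]\equiv-i_{X_\beta}d\theta,\qquad X_{[\theta,\beta]}=[X_\theta,X_\beta]\equiv0\pmod I .\]
So $\mathrm{ad}_\theta$ induces an $\OO_S$-linear endomorphism of square zero. By Cartan's formula, the anticommutator of the differential with $i_\theta$ acts on $C^\bullet(L)|_S$ as the given nonzero constant plus a nilpotent operator induced by $\mathrm{ad}_\theta$. It is thus an automorphism homotopic to zero.
\end{proof}

If $Z$ is an analytic subset of codimension $\geq c$ in a manifold, the local cohomology $H^i_Z$ of a vector bundle vanishes for $i<c$. Consequently:
\begin{equation}\tag{H}\label{hartogs}
\parbox{0.85\textwidth}{A complex of vector bundles in degrees $\geq0$, with $\C$-linear differentials, which is exact outside codimension $2$ has $\HH^0=\HH^1=0$.}
\end{equation}

\subsection{A vanishing theorem}
We reduce modulo $p$ in the usual way. Given finitely many algebraic data over $\C$, we define them over a finitely generated ring $R\subset\C$, which we enlarge when needed. A \emph{reduction} is a geometric fibre over a maximal ideal of $R$. We use the following results.
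\begin{itemize}
\item[(R1)] Slope semistability is an open condition \cite{maruyama}. So, after enlarging $R$, a given Harder--Narasimhan filtration remains such in every reduction.
\item[(R2)] On a smooth projective variety in characteristic $p$ whose cotangent bundle has no subsheaf of positive degree, Frobenius pullback preserves slope semistability \cite[Theorem 2.1]{mr}. By (R1), this applies to reductions of the pairs in \S\ref{ss}, since $\Omega^1_Y\subset\Omega^1_Y\llog B$.
\item[(R3)] If the image of $a\in R$ in every finite residue field lies in the prime field, then $a\in\Q$. This is Kronecker's theorem, in the form used in \cite[\S13]{katz}.
\end{itemize}

\begin{prop}\label{vanishing}
Let $(Y,B,\Pi)$ be a projective Calabi--Yau triple and $L$ a Poisson line bundle. Suppose that at some point, where $B$ has branches $x_1,\dots,x_s$ with $s\geq0$, there are a germ $\theta$ and constants $c,h_j$ such that, in a local frame of $L$,
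\begin{equation}\label{hyp}
\nabla_\theta\equiv c+\sum h_je_j \bmod (x_1,\dots,x_s)\cA_L,\qquad c\notin\sum\Q h_j .
\end{equation}
Then $\HH^0(C^\bullet(L))=\HH^1(C^\bullet(L))=0$.
\end{prop}

\begin{proof}
By GAGA we may work algebraically. Under a blowup of a smooth stratum the log tangent bundle pulls back to the log tangent bundle. So the triple and $L$ pull back, and the hypercohomology does not change. Locally the blowup is a monomial change of the $x_j$ by a matrix in $GL_s(\Z)$, so \eqref{hyp} persists at a suitable point upstairs. We may therefore assume that $B$ has simple normal crossings. Let $S$ be the codimension $s$ stratum through the given point, and $I$ its ideal.

\emph{(A) Reduction to $\deg L<0$.}
The bundles $\Omega^1_Y\llog B|_S$ and $\cA_L|_S$ are semistable of degree $0$ on $S$. The global section $c+\sum h_je_j$ of $\cA_L|_S$ lies in the image of $\nabla$ on a nonempty open set, hence generically. By \eqref{sat} it lies in that image outside codimension $2$ in $S$. (If $S$ is a point there is nothing to prove.) Now
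\[I^NL/I^{N+1}L=\bigoplus_{|a|=N}L\big(-\textstyle\sum a_jB_j\big)\big|_S,\]
where $B_j$ is the component with equation $x_j$. Our operator acts on the summand indexed by $a$ as $c+\sum a_jh_j\neq0$. By Lemma \ref{acyclic} and \eqref{hartogs}, the complex $I^NC^\bullet(L)/I^{N+1}C^\bullet(L)$ has $\HH^0=\HH^1=0$.

If $s=0$, then $I=0$ and we are done. Otherwise we get
\[\HH^i(I^NC^\bullet(L))\simeq\HH^i(C^\bullet(L)),\qquad i=0,1,\quad N\geq0 .\]
A flat section thus vanishes to infinite order on $S$, so $\HH^0=0$. Let $\mu:\tilde Y\to Y$ be the blowup of $S$ and $\tilde S=\mu^{-1}(S)$. Since $R\mu_*\OO(-N\tilde S)=I^N$, we may replace $(Y,L)$ by $(\tilde Y,\mu^*L(-N\tilde S))$ without changing $\HH^1$. Hypothesis \eqref{hyp} persists, because $c$ changes by an integer combination of the $h_j$. Fixing a polarization of $\tilde Y$ and taking $N$ large, we arrange that $\deg L<0$. We keep the original notation for the new data.

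\emph{(B) A subalgebroid attached to an extension.}
Let $0\to L\to M\to\OO\to0$ be an extension of Poisson bundles. We must show that it splits. Let $\cA_M$ be the sheaf of first order operators on $M$, with scalar logarithmic symbol, which preserve $L$ and induce a derivation on the quotient $\OO$. There is an exact sequence
\[0\to L\to\cA_M\to\cA_L\to0 .\]
Every subsheaf of $\cA_M$ therefore has degree $\leq0$, and one of degree $0$ meets $L$ trivially. The image of the connection of $M$ is a nonzero quotient of $\Omega^1_Y\llog B$, so it has degree $0$. Hence it is contained in the maximal destabilizing subsheaf $\cG\subset\cA_M$, which is semistable of degree $0$. The quotient $\cA_M/\cG$ is torsion-free, and its nonzero subsheaves have negative degree.

The bracket induces an $\OO$-linear map $\cG\otimes\cG\to\cA_M/\cG$. It vanishes, since the source is semistable of degree $0$ modulo torsion. So $\cG$ is closed under brackets. It maps isomorphically onto a subsheaf $\bar\cG\subset\cA_L$ of degree $0$.

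In a reduction of characteristic $p$, the formulas of Jacobson and Hochschild show that $\xi\mapsto\xi^p$ induces an $\OO$-linear map
\[\Fr^*\cG\to\cA_M/\cG .\]
This map vanishes by (R1) and (R2). Thus, for suitable $R$, every reduction of $\cG$, and hence of $\bar\cG$, is closed under $p$-th powers.

\emph{(C) The identity of $L$ lies generically in $\bar\cG$.}
Choose an affine open set $U$ meeting $S$ on which $L$ has a frame $\sigma$, the $x_j$ define $B$ and belong to \'etale coordinates $(x_j,z_l)$, and $\cA_L/(\bar\cG+I\cA_L)$ is free over $\OO_S$. Put
\[\fg=\Big\{(g_0,\dots,g_s)\in\C^{s+1}:\ g_0+\sum g_je_j\in\Gamma(U,\bar\cG+I\cA_L)\Big\}.\]
By \eqref{hyp}, $(c,h_1,\dots,h_s)\in\fg$. By generic freeness, we may choose $R$ so that the formation of $\bar\cG$, of $\bar\cG\cap\OO$ and of $\fg$ commutes with reduction. We also include in $R$ the entries of the reduced row echelon basis of $\fg$.

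In characteristic $p$ we have
\begin{equation}\label{powers}
\eta\in I^m\cA_L\ \Longrightarrow\ \eta^p\in I^{pm}\cA_L .
\end{equation}
Indeed, the coefficients of an operator $\eta$ in the frame $1,e_j,\del_{z_l}$ are $\eta(\sigma)/\sigma$, $\eta(x_j)/x_j$ and $\eta(z_l)$, where $\eta$ acts on functions by its symbol. An operator in $I^m\cA_L$ maps $I^a\sigma$, $I^ax_j$ and $I^a$ into $I^{a+m}\sigma$, $I^{a+m}x_j$ and $I^{a+m}$. Iterating gives \eqref{powers}.

Since $I\cA_L$ is a Lie ideal, Jacobson's formula and \eqref{powers} give
\[\Big(g_0+\sum g_je_j+\eta\Big)^p\equiv g_0^p+\sum g_j^pe_j \bmod I\cA_L\qquad(\eta\in I\cA_L).\]
By (B), every reduction of $\fg$ is therefore stable under coordinatewise $p$-th power. An echelon basis vector and its $p$-th power have the same pivot coordinates, so they are equal. By (R3), $\fg$ is defined over $\Q$.

A rational linear form vanishing on $\fg$ vanishes on $(c,h_1,\dots,h_s)$. By \eqref{hyp} it cannot involve $g_0$. Hence $(1,0,\dots,0)\in\fg$, that is, $\bar\cG$ contains a section $1+\eta$ with $\eta\in I\cA_L$. In a reduction, $\bar\cG$ then contains $1+\eta^{p^k}$ for every $k$. By \eqref{powers} and Krull's intersection theorem, it contains $1$ at the generic point of $S$. So $\bar\cG\cap\OO\neq0$ in the reduction, and hence also over $\C$.

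\emph{(D) The splitting.}
By (C) and \eqref{sat}, $1$ is a section of $\bar\cG$ outside codimension $2$. Let $\epsilon$ be its unique lift to $\cG$. It is an $\OO$-linear projection of $M$ onto $L$, and it extends over $Y$ by Hartogs' theorem. For any local log form $\beta$, the commutator $[\nabla_\beta,\epsilon]$ lies in $\cG$ and maps to zero in $\cA_L$. It thus lies in $\cG\cap L=0$. So $\epsilon$ is flat, and it splits the extension.
\end{proof}

\subsection{Infinite monodromy}
For case (c) we use the Grothendieck--Katz conjecture in rank one, which is a theorem: a flat algebraic connection of rank one on a smooth complex variety has finite monodromy if, for some $R$, all its reductions have zero $p$-curvature. See \cite{cc,bost} over number fields and \cite{andre} in general.

\begin{lem}\label{monodromy}
Let $(Y,B)$ be a projective normal crossing pair with $K_Y+B\sim0$. If a line bundle $L$ has a flat log connection with infinite monodromy, its log de Rham complex has $\HH^0=\HH^1=0$.
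\end{lem}
\begin{proof}
As before we may assume that $B$ has simple normal crossings. By semicontinuity it suffices to treat one reduction, for $R$ large. Choose one for which the $p$-curvature
\[\psi_L:\Fr^*\TT_Y\to\OO,\qquad \psi_L(v)=\nabla_v^p-\nabla_{v^p},\]
is nonzero. Then $L$ has no nonzero local flat sections. By (R2) and \eqref{sat}, $\psi_L$ is surjective outside codimension $2$.

Let $M$ be a flat extension of $\OO$ by $L$. Near a point where $\psi_L$ is surjective, choose $v$ with $\psi_L(v)$ invertible. The endomorphism $\psi_M(v)$ is flat \cite[\S5]{katz}, is invertible on $L$, and induces zero on $\OO$. So its kernel is a flat complement to $L$. Two such complements differ by a flat section of $L$, hence they agree. The resulting splitting extends across codimension $2$.
\end{proof}

\subsection{Nonresonant components}

\begin{cor}\label{components}
Let $Y$ be a nonresonant component of a Calabi--Yau triple, and let $G\geq0$ be a divisor supported on $B_Y$. Then $\HH^1(C^\bullet(N_Y(G)))=0$. In cases (a), (b), (c), also $\HH^0(C^\bullet(N_Y(G)))=0$.
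\end{cor}
\begin{proof}
(a) Suppose $X_\theta|_Y=e_1$. Then $\theta(e_1)=\theta(X_\theta)=0$ on $Y$, so $\theta$ defines a log form on $Y$. Its Hamiltonian field on $Y$ is zero, and $\nabla_\theta=-1$ by \eqref{normal}. Apply Lemma \ref{acyclic} with $s=0$, and then \eqref{hartogs}.

(b) Let $S=\{x_1=\dots=x_r=0\}$. We first arrange that $\theta(e_1)=0$ on $S$. Moving the point along $S$, we may assume that $\Pi^\#|_S$ has constant rank. Its image is the annihilator of its kernel. If some section of the kernel is nonzero on $e_1$, we move the point again and subtract a multiple of that section from $\theta$. Otherwise $e_1|_S=X_{\theta'}|_S$ for some $\theta'$. We then replace $\theta$ by $\theta'$ and $h$ by $(1,0,\dots,0)$, and $\theta'(e_1)=0$ on $S$ by skew-symmetry.

Now $\theta|_S$ extends to a log form on $Y$. By \eqref{normal}, this form satisfies \eqref{hyp} for $L=N_Y(G)$ and the branches $x_2,\dots,x_r$, with $c\in-h_1+\sum_{j\geq2}\Z h_j$. Proposition \ref{vanishing} applies.

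In cases (c) and (d), $\Pi_Y^\#$ identifies our complex with the log de Rham complex of $N_Y(G)$, whose local system is $\mathbb L_Y$. Case (c) is Lemma \ref{monodromy}. In case (d), twisting by $G$ lowers the residues by nonnegative integers, so none becomes a positive integer. Under this condition the log de Rham complex computes $H^\bullet(Y\setminus B_Y,\mathbb L_Y)$, by \cite[II.3.13--3.14]{deligne-eq}.
\end{proof}

\section{Proof of Theorem}

\subsection{Step 1: log deformations}
In this step $(X,D,\Pi)$ is any Calabi--Yau triple, and $j:X\setminus D\to X$ is the inclusion. The log Hodge-to-de Rham spectral sequence of $(X,D)$ degenerates at $E_1$ by \cite{deligne-hodge}. (The case of local normal crossings reduces to the simple case by blowing up strata.)

Let $(X_A,D_A)$ be a locally trivial deformation over an Artin algebra $A$. The complex $\Omega^\bullet_{X_A/A}\llog{D_A}$ is quasi-isomorphic to $Rj_*A$, so its hypercohomology is $H^\bullet(X\setminus D,\C)\otimes A$. Deligne's length count \cite[Th\'eor\`eme 5.5]{deligne-deg} now applies. It shows that the relative spectral sequence degenerates, and that the modules $H^b(\Omega^a_{X_A/A}\llog{D_A})$ are free and commute with base change.

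In particular, a log volume form lifts to $X_A$. Contraction with the lift gives
\[\TT^q_A\simeq\Omega^{n-q}_{X_A/A}\llog{D_A},\]
so the modules $H^b(\TT^q_A)$ are free and commute with base change too. For $b=q=1$, the $T^1$-lifting theorem \cite{kawamata} gives the smoothness of $\Def_\lt(X,D)$.

Let $\Delta$ be the operator on $\TT_A^\bullet$ corresponding to $d$. Global log forms are closed, so $\Delta$ kills global log polyvectors. The Koszul--Tian--Todorov identity
\[\pm[u,v]=\Delta(u\wedge v)-\Delta u\wedge v-(-1)^{\deg u}u\wedge\Delta v\]
shows that all brackets of global log polyvectors vanish. Hence every section of $\TT^2_A$ is Poisson. By base change, such a section lifts to any locally trivial extension of $(X_A,D_A)$. Thus $\Def(X,D,\Pi)\to\Def_\lt(X,D)$ is smooth, and so is $\Def(X,D,\Pi)$. Applied to the model, this proves (iii).

The same observations give an exact sequence
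\begin{equation}\label{tangent}
0\to H^0(\TT^2)\to\HH^2(\TT^{\geq1})\to H^1(\TT)\to0 .
\end{equation}

\subsection{Step 2: from log to meromorphic polyvectors}
We return to the notation of the Theorem. From now on $\TT^\bullet$ refers to $(X',D')$, and $\cM^\bullet=T^\bullet_{X'}(*E)$ is the complex of polyvectors with poles on $E$. We claim that
\begin{equation}\label{quotient}
\HH^2(\cM^\bullet/\TT^\bullet)=0,\qquad\text{and}\quad \HH^1(\cM^\bullet/\TT^\bullet)=0\ \text{ under the hypothesis of (iv).}
\end{equation}

First, $\TT^\bullet\to\TT^\bullet(*E)$ is a quasi-isomorphism. This is a local statement, and we may raise the pole order along one branch $E_1$ at a time. The successive quotients are $C^\bullet(\OO(G))|_{E_1}$, where $G$ is supported on $E$ and contains $E_1$ with some multiplicity $k\geq1$. By condition (1), there is $\theta$ with $X_\theta|_{E_1}=e_1$. It acts on $\OO(G)|_{E_1}$ by $-k$, so the quotient is exact by Lemma \ref{acyclic}.

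Second, by Lemma \ref{graded}, $\cM^\bullet/\TT^\bullet(*E)$ has a finite filtration whose quotients are sums of the complexes
\[C^\bullet(\det N_Y)(*E)[-k],\qquad k=\operatorname{codim}Y\geq1,\quad Y\not\subset E.\]
Strata with $k\geq3$ contribute nothing in degrees $\leq2$. Those with $k=2$ contribute only their Casimir sections with poles on $E$, which vanish by condition (2). For $k=1$, cohomology on the compact space $Y$ commutes with the direct limit over pole orders, so Corollary \ref{components} applies. This proves \eqref{quotient}.

If $\pi=\mathrm{id}$, then $\cM^\bullet/\TT^\bullet=T^{\geq1}/\TT^{\geq1}$. In that case the whole Theorem follows from \eqref{tangent}, \eqref{quotient}, Step 1 and \S\ref{defs}.

\subsection{Step 3: the weakly nonresonant case}
Put $H=\pi(E)$ and $V=X\setminus H=X'\setminus E$. Then $H$ has codimension $\geq2$, and $R\pi_*\OO_{X'}=\OO_X$.

For a deformation $X'_A$ of $X'$, the vanishing of $R^1\pi_*\OO_{X'}$ implies that $\pi_*\OO_{X'_A}$ is $A$-flat and commutes with base change. It therefore defines a deformation of $X$, and it inherits any Poisson bracket on $X'_A$. This is the morphism in (ii). Its source is smooth by Step 1. By \S\ref{defs}, assertions (i) and (ii) will follow once we show that it is surjective on tangent spaces.

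As $\pi$ is Poisson, we have inclusions of complexes
\[\TT^\bullet\subset\pi^*T^\bullet_X\subset\cM^\bullet .\]
By the projection formula, $\HH^i(X',\pi^*T_X^\bullet)=\HH^i(X,T_X^\bullet)$, and likewise for the parts of degree $\geq1$. The first inclusion induces the tangent map of blowing down. Indeed, the two maps agree after restriction to $V$, and $\HH^2(X,T_X^{\geq1})\to\HH^2(V,T_X^{\geq1})$ is injective because $\operatorname{codim}H\geq2$.

We claim that restriction is also injective for the full complex:
\begin{equation}\label{inj}
\HH^2(X,T_X^\bullet)\hookrightarrow\HH^2(V,T_X^\bullet).
\end{equation}
It suffices to show that $\HH^2_H(T_X^\bullet)=0$. Since $H^i_H(T_X^q)=0$ for $i<2$, this group consists of the classes $u\in H^2_H(\OO_X)=H^0(\mathcal H^2_H(\OO_X))$ that are locally killed by all the fields in $\Pi^\#(\Omega^1_X)$. In the coordinates of condition (3), $u$ is a series
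\[\sum_{a,b\geq1}u_{ab}(x_3,\dots,x_n)\,x_1^{-a}x_2^{-b}.\]
The field $x_1\del_{x_1}+x_2\del_{x_2}$ multiplies each term by $-(a+b)\neq0$, so $u$ vanishes there. Thus $u$ vanishes outside an analytic set $Z$ of codimension $\geq3$. As $H^2_Z(\OO_X)=0$, we get $u=0$. This proves \eqref{inj}.

Consider now
\[\HH^2(\TT^\bullet)\to\HH^2(\pi^*T_X^\bullet)\to\HH^2(\cM^\bullet).\]
The composite is surjective by \eqref{quotient}. The second arrow is injective, because \eqref{inj} factors through it. Hence the first arrow is surjective. For both $K^\bullet=\TT^\bullet$ and $K^\bullet=\pi^*T_X^\bullet$ there is an exact sequence
\[H^1(\OO_{X'})\to\HH^2(K^{\geq1})\to\HH^2(K^\bullet)\to H^2(\OO_{X'}),\]
with the same outer terms. A diagram chase shows that $\HH^2(\TT^{\geq1})\to\HH^2(\pi^*T_X^{\geq1})$ is surjective. This proves (i) and (ii).

Finally, assume the hypothesis of (iv). Since $\pi_*\OO(*E)=\OO_X$ and $R^1\pi_*\OO=0$, we have
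\[\HH^0(\cM^\bullet/\pi^*T_X^\bullet)\subset H^0(\OO(*E)/\OO)=0.\]
Together with \eqref{quotient}, this gives $\HH^1(\pi^*T_X^\bullet/\TT^\bullet)=0$. The latter quotient is also $\pi^*T_X^{\geq1}/\TT^{\geq1}$, so the tangent map is injective. The dimension formula follows from \eqref{tangent}.\qed

\section{Two obstructions}\label{obstructions}
The condition on double strata cannot be dropped, already in the pseudo-symplectic case \cite{mps}. We show the same for the conditions on components and on exceptional divisors.

Both examples are products $X=\PP^d\times A$, where $A$ is an abelian variety with linear coordinates $w_i$, and $\Pi=\Pi_1+\Pi_A$ with $\Pi_A$ constant. By Bott's vanishing theorem and the K\"unneth formula, the Dolbeault resolution of $T^{\geq1}_X$ is quasi-isomorphic to its subalgebra
\[H^0(X,T^{\geq1}_X)\otimes\textstyle\bigwedge\langle d\bar w_i\rangle,\]
whose differential is $[\Pi_1,\cdot]$. So a first order deformation $\Pi+tu$ given by a global bivector $u$ is obstructed, unless $[u,u]=[\Pi_1,u']$ for some global bivector $u'$.

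\begin{example}
Let $d=1$ and $\Pi_1=0$, and let $\Pi_A$ be nondegenerate on an abelian surface. With the smooth divisor $D=\{0,\infty\}\times A$ we get a triple of maximal rank, satisfying every hypothesis of Corollary \ref{odd} except (ii). For
\[u=\del_x\wedge\del_{w_1}+x\del_x\wedge\del_{w_2}\]
we have $[u,u]=\pm2\,\del_x\wedge\del_{w_1}\wedge\del_{w_2}\neq0$. So $(X,\Pi)$ is obstructed.
\end{example}

\begin{example}
Let $d=3$, with affine coordinates $x,y,z$, and put $q=xy+z^2$. Let $D_1\subset\PP^3$ be the union of the cone $q=0$, the plane $z=0$ and the plane at infinity. It is anticanonical and has normal crossings away from the origin. For $\lambda\notin\Q$, let $\Pi_1$ correspond to
\[\alpha=\lambda\frac{dq}q+\frac{dz}z\qquad\text{under}\qquad\Phi=\frac{dx\wedge dy\wedge dz}{zq}.\]
The coefficients of $\Pi_1$ are homogeneous quadratic.

Blowing up the origin gives a Calabi--Yau triple with residues $\lambda$, $1$, $-2\lambda-1$ and, on the exceptional plane, $2\lambda+1$. It satisfies the hypotheses of Corollary \ref{odd}. Take any $A$ of positive dimension and any $\Pi_A$. By \S\ref{oddsec} and \S\ref{products}, the product of this blowup with $A$ is a model of $(X,\Pi)$ satisfying conditions (2) and (3) of Definition \ref{weak}. Condition (1) fails, since $2\lambda+1\neq0$.

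Replacing $q$ by $q+t$ shows that $\del_x\wedge\del_y$ is a Poisson cocycle. The Euler field $v=x\del_x+y\del_y+z\del_z$ preserves $\Pi_1$, so $v\wedge\del_{w_1}$ is a cocycle too. Their sum $u$ satisfies
\[[u,u]=\pm4\,\del_x\wedge\del_y\wedge\del_{w_1}.\]
Every $[\Pi_1,u']$ vanishes along $\{0\}\times A$, because $\Pi_1$ vanishes there to second order. Hence $(X,\Pi)$ is obstructed. Varying $(A,\Pi_A)$ gives every positive corank. In particular, a symplectic abelian surface gives a fivefold of maximal rank.
\end{example}

\begin{remarks*}
(i) Nonresonance is sufficient for unobstructedness, but we do not claim that it is necessary.\par
(ii) The proof uses nonresonance of a component only through Corollary \ref{components}. We do not know whether, for projective $Y$, it suffices to assume that no positive power of $N_Y$ has a nonzero meromorphic Casimir section. Nor do we know whether projectivity is needed in (b).
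\end{remarks*}

\end{document}
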